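\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amsfonts,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}{Conjecture}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\dich}{\vec{\chi}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\QP}{\mathsf{QP}}
\DeclareMathOperator{\Cay}{Cay}

\title{Hardness of dicolouring $2$-dicolourable oriented graphs\\ with polylogarithmically many colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A $k$-dicolouring of a digraph is a colouring of its vertices with $k$ colours in which no directed cycle is monochromatic.
Chalermsook, Gahlawat, Klingelhoefer, Newman, and Tang asked how many colours a polynomial-time algorithm needs in order to dicolour a $2$-dicolourable digraph of order $n$, and proved that $2\sqrt n$ colours are enough. For tournaments, ten colours are enough.
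We show that $(\log n)^{1/8}$ colours are not enough for oriented graphs, unless every problem in $\NP$ can be solved in quasi-polynomial time.
Under the same assumption, we also show that $(\log n)^{1/9}$ colours are not enough for oriented graphs of girth at least $(\log n)^{1/9}$.
\end{abstract}

\section{Introduction}

For a positive integer $k$, we write $[k]=\{1,\dots,k\}$. Logarithms are in base $2$ unless a base is indicated.
An \emph{oriented graph} is a digraph with no loop and at most one arc between any two vertices. Its \emph{girth} is the minimum length of a cycle in its underlying graph.
A \emph{$k$-dicolouring} of a digraph $D$ is a map from $V(D)$ to $[k]$ under which no directed cycle is monochromatic, and $D$ is \emph{$k$-dicolourable} when such a map exists.
The \emph{dichromatic number} $\dich(D)$, introduced by Neumann-Lara~\cite{Neu82}, is the smallest such $k$.
We denote by $\QP$ the class of problems that can be solved in deterministic \emph{quasi-polynomial time}, that is, in time $2^{(\log N)^{O(1)}}$ on inputs of size $N$.

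In an approximate colouring problem, the input is promised to be colourable with few colours, and one has to colour it efficiently with a possibly larger number of colours.
In 1983, Wigderson~\cite{Wig83} showed how to colour $3$-colourable graphs of order $n$ with $O(\sqrt n)$ colours.
On the negative side, Dinur, Regev, and Smyth~\cite{DRS05} proved that it is $\NP$-hard to colour $2$-colourable $3$-uniform hypergraphs with any constant number of colours. For $2$-colourable $4$-uniform hypergraphs, Bhangale~\cite{Bha18} proved this with $(\log n)^{c}$ colours, for some $c>0$.

\medskip

This paper deals with the corresponding problem for dicolourings.

\medskip

Bokal et al.~\cite{BFJKM04} proved that deciding whether $\dich(D)\le 2$ is $\NP$-complete. This remains true for tournaments, by a result of Chen, Hu, and Zang~\cite{CHZ07}, and Feder, Hell, and Subi~\cite{FHS19} studied the problem under degree and girth constraints.
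Recently, Chalermsook, Gahlawat, Klingelhoefer, Newman, and Tang~\cite{CGKNT26} showed that, for every $\eps>0$, one cannot distinguish in polynomial time between $\dich(D)\le n^{\eps}$ and $\dich(D)\ge n^{1-\eps}$ for tournaments $D$ of order $n$, unless $\NP=\mathsf{RP}$.
This says nothing about digraphs of bounded dichromatic number, for which they raised the following question.

\begin{problem}[Chalermsook et al.~\cite{CGKNT26}]\label{pb:main}
With how few colours can a $2$-dicolourable digraph of order $n$ be dicoloured in polynomial time?
\end{problem}

They gave an algorithm that uses $2\sqrt n$ colours.
For dense digraphs, the number of colours does not have to depend on $n$. Klingelhoefer and Newman~\cite{KN24} showed that $2$-dicolourable tournaments can be $10$-dicoloured in polynomial time. More generally, $\frac{10}{3}(4^{\alpha}-1)$ colours are enough when the underlying graph has independence number $\alpha$~\cite{CGKNT26}.

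Much less is known about lower bounds. It is $\NP$-hard to $3$-dicolour a $2$-dicolourable tournament~\cite{KN24}.
Assuming the Unique Games Conjecture, Svensson~\cite{Sve13} proved that, for every fixed $\eps>0$, it is hard to find an acyclic induced subdigraph of order $\eps n$ even if there is one of order $(1-\eps)n$. The remaining $\eps n$ vertices are not controlled, so this result does not apply to Problem~\ref{pb:main}.
To our knowledge, no earlier result rules out a number of colours that grows with $n$.

\subsection*{Our results}

We show that the answer to Problem~\ref{pb:main} is at least a fixed power of $\log n$.

\begin{thm}\label{thm:main}
Unless $\NP\subseteq\QP$, no polynomial-time algorithm dicolours every $2$-dicolourable oriented graph of sufficiently large order $n$ with at most $(\log n)^{1/8}$ colours.
\end{thm}

This is derived in Section~\ref{sec:reduction} from the following reduction.

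\begin{thm}\label{thm:reduction}
Given a $3$-CNF formula $F$ of size $N\ge2$ and an integer $k\ge 2$, one can construct, in deterministic time
\begin{equation}\label{eq:time}
N^{O(k^2\log k)}\cdot 2^{O(k^7\log k)},
\end{equation}
an oriented graph $D$ such that
\begin{enumerate}[label=(\roman*)]
\item if $F$ is satisfiable, then $\dich(D)\le 2$, and
\item if $F$ is not satisfiable, then every map from $V(D)$ to $[k]$ makes some directed triangle monochromatic, and so $\dich(D)>k$.
\end{enumerate}
\end{thm}

For fixed $k$, the bound~\eqref{eq:time} is polynomial, and the conclusion is then $\NP$-hardness.

The proof builds on the method of Dinur, Regev, and Smyth~\cite{DRS05}, who combined Kneser graphs with the layered label cover instances of Dinur, Guruswami, Khot, and Regev~\cite{DGKR05}. Our certificates are a variant of the avoiding sets used by Barto et al.~\cite{BBKO21} and Wrochna~\cite{Wro22} in their proofs of that result. The idea of keeping only a small part of the Kneser graph, in order to reach polylogarithmically many colours, is due to Bhangale~\cite{Bha18}.

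The difficulty specific to digraphs is that their cycles cannot be prescribed one by one. If each edge of a $2$-colourable hypergraph is replaced with a directed triangle, then arcs of different triangles form new cycles, which may be monochromatic. To prevent this, each of our vertices encodes a position in an ordering as well as a colour. A dicolouring is then free to depend on the positions, and we handle this by shrinking the range of positions each time a colour is eliminated.

\medskip

The hardness does not depend on the presence of short cycles. In Section~\ref{sec:girth}, we remove them with an explicit blow-up and obtain the following.

\begin{thm}\label{thm:girth}
Unless $\NP\subseteq\QP$, no polynomial-time algorithm dicolours every $2$-dicolourable oriented graph of sufficiently large order $n$ and girth at least $(\log n)^{1/9}$ with at most $(\log n)^{1/9}$ colours.
\end{thm}

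We have not tried to optimise the exponents. Our results do not determine the answer to Problem~\ref{pb:main}, which now lies between $(\log n)^{1/8}$ and $2\sqrt n$. We expect that it is not polylogarithmic.

\begin{conj}
Theorem~\ref{thm:main} remains true when $1/8$ is replaced with any constant.
\end{conj}

\section{Preliminary results}\label{sec:prel}

\subsection{Tools}

Let $\prec$ be a total order on the vertices of a digraph $D$. The \emph{backedge graph} $D^{\prec}$ is the graph on $V(D)$ that has an edge $uv$ for every arc $u\to v$ with $v\prec u$.

\begin{lemma}[Aboulker, Havet, Pirot, and Schabanel~\cite{AHPS24}]\label{lem:backedge}
A digraph $D$ is $k$-dicolourable if and only if $D^{\prec}$ has a proper $k$-colouring for some total order $\prec$.
\end{lemma}

A \emph{label cover instance} consists of a simple bipartite graph $(U,V,E)$ with $E\neq\emptyset$, two finite alphabets $\Sigma_U$ and $\Sigma_V$, and a map $\pi_{uv}\colon\Sigma_U\to\Sigma_V$ for every edge $uv$ with $u\in U$ and $v\in V$.
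It is \emph{biregular} if the degree is constant on $U$ and constant on $V$.
A \emph{labelling} gives a label $\sigma_u\in\Sigma_U$ to every $u\in U$ and a label $\sigma_v\in\Sigma_V$ to every $v\in V$. It \emph{satisfies} the edge $uv$ if $\pi_{uv}(\sigma_u)=\sigma_v$.
The next statement is the standard consequence of the PCP Theorem~\cite{ALMSS98,AS98} and of Raz's Parallel Repetition Theorem~\cite{Raz98}; see Feige~\cite{Fei98} for biregularity.

\begin{thm}\label{thm:LC}
There is a constant $C$ with the following property. Given a $3$-CNF formula $F$ of size $N\ge2$ and an integer $r\ge1$, one can construct in time $N^{Cr}$ a biregular label cover instance with $|\Sigma_U|,|\Sigma_V|\le 2^{Cr}$ such that
\begin{enumerate}[label=(\roman*)]
\item if $F$ is satisfiable, then some labelling satisfies all the edges, and
\item otherwise, every labelling satisfies at most $2^{-r}|E|$ edges.
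\end{enumerate}
\end{thm}

We use the Borsuk--Ulam Theorem in the following form, where $\mathbb S^d$ is the unit sphere of $\mathbb R^{d+1}$.

\begin{thm}[Lyusternik and Shnirel'man, see~\cite{Mat03}]\label{thm:LS}
If $\mathbb S^d$ is covered by at most $d+1$ closed sets, then one of them contains two antipodal points.
\end{thm}

\subsection{Opposite words}

Let $\Sigma$ be a finite totally ordered set. A \emph{word} on $\Sigma$ is a map $x\colon\Sigma\to\{1,2,*\}$. A \emph{change} of $x$ is a pair of consecutive elements of $\Sigma$ that receive different letters.
Two words $x$ and $y$, not necessarily distinct, are \emph{opposite} if, for every $\sigma\in\Sigma$, either exactly one of $x(\sigma)$ and $y(\sigma)$ equals $1$, or $x(\sigma)=y(\sigma)=*$.

The following Kneser-type lemma is proved in the manner of B\'ar\'any~\cite{Bar78} and Schrijver~\cite{Sch78}. The bound on the number of changes is what keeps our reduction small.

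\begin{lemma}\label{lem:words}
Let $d$ and $s$ be positive integers, let $m\coloneqq 2d+2$, and let $S_1,\dots,S_m$ be pairwise disjoint, possibly empty, subsets of $\Sigma$ of size at most $s$. Let $W$ be the set of words $x$ on $\Sigma$ such that
\begin{enumerate}[label=(\alph*)]
\item $x$ has at most $d$ letters $*$,
\item for some $j\in[m]$, one has $x(\sigma)=1$ for all $\sigma\in S_j$, and
\item $x$ has at most $2d+2ms$ changes.
\end{enumerate}
Then every map from $W$ to a set of size $d$ takes the same value on two opposite words.
\end{lemma}

\begin{proof}
We identify $\Sigma$ with $\{1,\dots,|\Sigma|\}$, and we associate a vector $z_\sigma\in\mathbb R^{d+1}$ with every $\sigma\in\Sigma$.
If $\sigma$ belongs to no $S_j$, let $z_\sigma\coloneqq(1,\sigma,\dots,\sigma^d)$. Any $d+1$ or fewer of these vectors are linearly independent.
Let $e_1,\dots,e_m$ be the standard basis vectors of $\mathbb R^{d+1}$ and their negatives, and let $\delta\coloneqq 1/(2\sqrt{d+1})$. For $\sigma\in S_j$, we choose $z_\sigma$ at distance less than $\delta$ from $e_j$.
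By making these choices one at a time, each outside finitely many proper subspaces, we preserve the property that any $d+1$ or fewer of the vectors are linearly independent.

For every set $J\subseteq\Sigma$ of size $d+1$, the continuous function $\xi\mapsto\max_{\sigma\in J}|\langle z_\sigma,\xi\rangle|$ is thus positive on $\mathbb S^d$.
By compactness, there is $\eps\in(0,\delta)$ such that, for every $\xi\in\mathbb S^d$, at most $d$ elements $\sigma$ satisfy $|\langle z_\sigma,\xi\rangle|\le2\eps$.
For $\xi\in\mathbb S^d$, define the word $x_\xi$ by
\[
x_\xi(\sigma)\coloneqq\lambda\big(\langle z_\sigma,\xi\rangle\big),
\qquad\text{where}\qquad
\lambda(t)\coloneqq
\begin{cases}
1&\text{if } t>\eps,\\
*&\text{if } -2\eps\le t\le\eps,\\
2&\text{if } t<-2\eps.
\end{cases}
\]

Let us check that $x_\xi\in W$. Property~(a) holds by the choice of $\eps$.
Since $\xi$ is a unit vector, $\langle e_j,\xi\rangle\ge2\delta$ for some $j$. Then $\langle z_\sigma,\xi\rangle>\delta>\eps$ for all $\sigma\in S_j$, which gives~(b).
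For~(c), write $\xi=(\xi_0,\dots,\xi_d)$ and let $P(t)\coloneqq\sum_{i=0}^d\xi_it^i$.
If $Q$ is a polynomial of degree at most $d$, then the truth value of the inequality $Q(\sigma)>0$ changes at most $d$ times along $\Sigma$. Indeed, for $\eta>0$ small enough, each change gives a root of the non-zero polynomial $Q-\eta$ strictly between two consecutive integers.
Applying this to $P-\eps$ and to $-P-2\eps$, we see that the word $\sigma\mapsto\lambda(P(\sigma))$ has at most $2d$ changes. It differs from $x_\xi$ in at most $ms$ letters, so~(c) follows.

Now let $f$ be a map from $W$ to a set of size $d$, and partition $\mathbb S^d$ according to the value of $f(x_\xi)$. By Theorem~\ref{thm:LS}, the closure of some part contains two antipodal points. This part therefore contains points $\xi$ and $\xi'$ such that
\[
|\langle z_\sigma,\xi\rangle+\langle z_\sigma,\xi'\rangle|\le\eps\qquad\text{for all }\sigma\in\Sigma.
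\]
These two inner products cannot both exceed $\eps$. If neither of them does, then both are at least $-2\eps$, and so $x_\xi(\sigma)=x_{\xi'}(\sigma)=*$. Hence $x_\xi$ and $x_{\xi'}$ are opposite.
\end{proof}

\section{Lower bound on the number of colours}\label{sec:reduction}

In this section, we prove Theorem~\ref{thm:reduction}, and then Theorem~\ref{thm:main}.

\subsection{The construction}

Let $F$ and $k\ge2$ be given. We set
\[
d\coloneqq k^2,\qquad m\coloneqq2d+2,\qquad s\coloneqq2dk,\qquad \kappa\coloneqq2d+2ms=O(k^5).
\]
We define integers $M_k,\dots,M_0$ by
\begin{equation}\label{eq:M}
M_k\coloneqq1\qquad\text{and}\qquad M_{i-1}\coloneqq kM_i+k+1\quad\text{for }i\in[k],
\end{equation}
and we let $M\coloneqq M_0$, so that $M\le(2k+1)^k$. Finally, let $\Lambda\coloneqq2^kMms^2$, and let $r$ be the least integer such that
\begin{equation}\label{eq:r}
2^r>k\Lambda.
\end{equation}
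Note that $r=O(k\log k)$. We fix the label cover instance that Theorem~\ref{thm:LC} provides for $F$ and $r$.

\medskip

For $0\le i\le k+1$, a \emph{node of layer $i$} is a tuple $w=(w_1,\dots,w_{k+1})\in V^i\times U^{k+1-i}$. Its \emph{labels} are the elements of $\Sigma_i\coloneqq\Sigma_V^i\times\Sigma_U^{k+1-i}$. We fix an arbitrary total order on each $\Sigma_i$.

Let $w$ and $w'$ be nodes of layers $i$ and $j$, with $i<j$. We say that $w'$ is a \emph{descendant} of $w$ if $w_tw'_t\in E$ for $i<t\le j$, and $w_t=w'_t$ for all other $t$. If moreover $j=i+1$, then $w$ is a \emph{parent} of $w'$.
When $w'$ is a descendant of $w$, we let $\pi_{ww'}\colon\Sigma_i\to\Sigma_j$ be the map that applies $\pi_{w_tw'_t}$ to the $t$-th coordinate for $i<t\le j$, and leaves the other coordinates unchanged.
A descendant $w''$ of $w'$ is then also a descendant of $w$, and
\begin{equation}\label{eq:compose}
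\pi_{ww''}=\pi_{w'w''}\circ\pi_{ww'}.
\end{equation}

The vertices of $D$ are the quadruples $X=(w,x,a,b)$, where $w$ is a node, $x$ is a word on the labels of $w$ with at most $\kappa$ changes, and $a,b\in[M]$. We call $a$ the \emph{level} of $X$.
Every label $\sigma$ of $w$ gives $X$ a \emph{side} $c_\sigma(X)$ and a \emph{position} $h_\sigma(X)$, defined by
\[
\big(c_\sigma(X),h_\sigma(X)\big)\coloneqq
\begin{cases}
(1,a)&\text{if }x(\sigma)=1,\\
(2,a)&\text{if }x(\sigma)=2,\\
(2,b)&\text{if }x(\sigma)=*.
\end{cases}
\]

Two nodes $w$ and $w'$ are \emph{related} if they are equal, if $w'$ is a descendant of $w$, or if $w$ is a descendant of $w'$. In these three cases, a label $\sigma$ of $w$ and a label $\sigma'$ of $w'$ are \emph{compatible} if, respectively, $\sigma=\sigma'$, $\pi_{ww'}(\sigma)=\sigma'$, or $\pi_{w'w}(\sigma')=\sigma$.
Let $X=(w,x,a,b)$ and $X'=(w',x',a',b')$ be vertices whose nodes are related. We put the arc $X\to X'$ in $D$ if both of the following hold.
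\begin{enumerate}[label=(A\arabic*)]
\item\label{it:level} Either $w=w'$ and $a>a'$, or $w\ne w'$ and $a<a'$.
\item\label{it:safe} For all compatible labels $\sigma$ of $w$ and $\sigma'$ of $w'$, one has $c_\sigma(X)\ne c_{\sigma'}(X')$ or $h_\sigma(X)<h_{\sigma'}(X')$.
\end{enumerate}
There are no other arcs. By~\ref{it:level}, $D$ is an oriented graph.

\begin{lemma}\label{lem:size}
The oriented graph $D$ can be constructed within the time bound~\eqref{eq:time}.
\end{lemma}

\begin{proof}
There are at most $(k+2)N^{Cr(k+1)}=N^{O(k^2\log k)}$ nodes, and each of them has at most $L\coloneqq2^{Cr(k+1)}=2^{O(k^2\log k)}$ labels.
A word with at most $\kappa$ changes consists of at most $\kappa+1$ runs of equal letters, and it is determined by the first label and the letter of each run. So each node carries at most $(3L)^{\kappa+1}M^2=2^{O(k^7\log k)}$ vertices, and this description allows us to list them.
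Condition~\ref{it:safe} is tested by going through all pairs of labels.
\end{proof}

\subsection{Satisfiable formulas}

\begin{lemma}\label{lem:complete}
If $F$ is satisfiable, then $\dich(D)\le2$.
\end{lemma}

\begin{proof}
Take a labelling that satisfies all the edges. Applying it in each coordinate gives a label $\sigma_w$ to every node $w$, and related nodes receive compatible labels.
For a vertex $X$ with node $w$, let $c(X)\coloneqq c_{\sigma_w}(X)$ and $h(X)\coloneqq h_{\sigma_w}(X)$.
By~\ref{it:safe}, $h$ strictly increases along every arc whose ends have the same value under $c$. Hence $c$ is a $2$-dicolouring of $D$.
\end{proof}

\subsection{Unsatisfiable formulas}

In this subsection, we assume that $F$ is not satisfiable and that $\phi\colon V(D)\to[k]$ is a colouring with no monochromatic directed triangle. We shall reach a contradiction by eliminating one colour in each layer.

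\begin{definition*}
Let $w$ be a node of layer $i$, with $0\le i\le k$. A \emph{certificate} for $w$ is a triple $(\Gamma,I,S)$, where $\Gamma\subseteq[k]$ has size $i$, $I\subseteq[M]$ is a set of $M_i$ consecutive integers, and $S\subseteq\Sigma_i$ has size at most $2di$, with the following property:
\begin{quote}
if $Z=(w',z,a,b)$ is a vertex such that $w'$ is a descendant of $w$, $a,b\in I$, and $z$ equals $1$ on all of $\pi_{ww'}(S)$, then $\phi(Z)\notin\Gamma$.
\end{quote}
The pair $(\Gamma,I)$ is the \emph{type} of the certificate. A node is \emph{certified} if it has a certificate.
\end{definition*}

In a given layer, there are at most $2^kM$ types. Let $\mu_i$ be the proportion of certified nodes in layer $i$.
The triple $(\emptyset,[M],\emptyset)$ is a certificate for every node of layer $0$.
Suppose that a node of layer $k$ has a certificate $([k],I,S)$. By biregularity, this node has a descendant $w'$ in layer $k+1$. If $z$ is the constant word $1$ and $a\in I$, then $\phi(w',z,a,a)\notin[k]$, which is absurd. Hence
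\begin{equation}\label{eq:ends}
\mu_0=1\qquad\text{and}\qquad\mu_k=0.
\end{equation}

The next lemma is the main step of the proof.

\begin{lemma}\label{lem:step}
Let $w$ be a node of layer $i\in[k]$. Let $w^1,\dots,w^m$ be parents of $w$, not necessarily distinct, with certificates $(\Gamma,I,S^1),\dots,(\Gamma,I,S^m)$ of the same type. If the sets $S_j\coloneqq\pi_{w^jw}(S^j)$, $j\in[m]$, are pairwise disjoint, then $w$ is certified.
\end{lemma}

\begin{proof}
Each $S_j$ has size at most $2d(i-1)\le s$. Let $W$ be the set of words on $\Sigma_i$ defined in Lemma~\ref{lem:words}. These words have at most $\kappa$ changes.
By~\eqref{eq:M}, we can split $I$, in increasing order, as
\[
\{a_0\},\ I_0,\ \{a_1\},\ I_1,\ \dots,\ I_{k-1},\ \{a_k\},
\]
where each $I_t$ consists of $M_i$ consecutive integers. For $x\in W$ and $0\le t\le k$, consider the vertex
\[
X_t(x)\coloneqq(w,x,a_t,a_{k-t}).
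\]
The word $x$ equals $1$ on some $S_j$, so the certificate of $w^j$ shows that $\phi(X_t(x))\notin\Gamma$.

For every $x\in W$, two of the $k+1$ vertices $X_0(x),\dots,X_k(x)$ have the same colour. We may thus choose a pair $f(x)=(\gamma,t)\in[k]\times\{0,\dots,k-1\}$ such that $X_t(x)$ has colour $\gamma$, and so does $X_{t'}(x)$ for some $t'>t$.
There are $k^2=d$ possible pairs. By Lemma~\ref{lem:words}, there are opposite words $x,y\in W$ with $f(x)=f(y)=(\gamma,t)$.
Hence, for some $t'>t$, the vertices
\[
X\coloneqq X_{t'}(x)\qquad\text{and}\qquad Y\coloneqq X_t(y)
\]
both have colour $\gamma$, and $\gamma\notin\Gamma$.

We claim that $X\to Y$ is an arc. Condition~\ref{it:level} holds because $a_{t'}>a_t$. Let $\sigma\in\Sigma_i$ be such that $c_\sigma(X)=c_\sigma(Y)$. Since $x$ and $y$ are opposite, $x(\sigma)=y(\sigma)=*$, and so
\[
h_\sigma(X)=a_{k-t'}<a_{k-t}=h_\sigma(Y).
\]
This proves~\ref{it:safe}, and hence the claim.

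Let $T\coloneqq x^{-1}(*)\cup y^{-1}(*)$, so that $|T|\le2d$. We now show that
\[
\big(\Gamma\cup\{\gamma\},\ I_t,\ S_1\cup T\big)
\]
is a certificate for $w$. The three sets have the required sizes.
Let $Z=(w',z,a,b)$ be a vertex such that $w'$ is a descendant of $w$, $a,b\in I_t$, and $z$ equals $1$ on $\pi_{ww'}(S_1\cup T)$.
By~\eqref{eq:compose}, $z$ equals $1$ on $\pi_{w^1w'}(S^1)$. As $I_t\subseteq I$, the certificate of $w^1$ gives $\phi(Z)\notin\Gamma$.

It remains to prove that $\phi(Z)\neq\gamma$. For this, it is enough to show that $Y\to Z$ and $Z\to X$ are arcs, since $X,Y,Z$ then form a directed triangle.
Both $a$ and $b$ lie strictly between $a_t$ and $a_{t'}$. In particular, \ref{it:level} holds for both arcs.
Let $\sigma\in\Sigma_i$ and $\sigma'\coloneqq\pi_{ww'}(\sigma)$.
\begin{itemize}
\item If $y(\sigma)=*$, then $\sigma\in T$, so $c_\sigma(Y)=2$ and $c_{\sigma'}(Z)=1$. Otherwise, $h_\sigma(Y)=a_t<h_{\sigma'}(Z)$.
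\item If $x(\sigma)=*$, then $\sigma\in T$, so $c_\sigma(X)=2$ and $c_{\sigma'}(Z)=1$. Otherwise, $h_{\sigma'}(Z)<a_{t'}=h_\sigma(X)$.
\end{itemize}
So~\ref{it:safe} holds for both arcs as well.
\end{proof}

If Lemma~\ref{lem:step} does not apply to a node, then a small set of its labels meets the projections of all the certificates of its parents. Since $F$ is not satisfiable, this rarely happens.

\begin{lemma}\label{lem:count}
For every $i\in[k]$, one has $\mu_{i-1}-\mu_i\le2^{-r}\Lambda$.
\end{lemma}

\begin{proof}
Fix one certificate for every certified node $w^-$ of layer $i-1$, and denote its third component by $S(w^-)$.

Let $w$ be a node of layer $i$ that is not certified. For each type, consider the sequences of certified parents $w^-$ of $w$, repetitions allowed, whose certificates have this type and whose sets $\pi_{w^-w}(S(w^-))$ are pairwise disjoint. By Lemma~\ref{lem:step}, such a sequence has fewer than $m$ terms.
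Choose a longest one for each type, and let $H(w)$ be the union of the sets $\pi_{w^-w}(S(w^-))$ over all the terms of the chosen sequences. Then $|H(w)|\le2^kMms$. Since none of these sequences can be extended,
\begin{equation}\label{eq:hit}
\pi_{w^-w}\big(S(w^-)\big)\cap H(w)\neq\emptyset\qquad\text{for every certified parent $w^-$ of $w$.}
\end{equation}

We give a random label $\tau(\cdot)$ to each node of layers $i-1$ and $i$, independently. We take $\tau(w^-)$ uniformly in $S(w^-)$ and $\tau(w)$ uniformly in $H(w)$ whenever these sets are defined and non-empty. The other nodes receive arbitrary labels.

Independently of $\tau$, we pick a node $w$ of layer $i$ and a parent $w^-$ of $w$ as follows. Their common coordinates, that is, all but the $i$-th one, are independent and uniform. Their $i$-th coordinates are the ends of an independent uniformly random edge $w^-_iw_i\in E$.
By biregularity, each of $w^-$ and $w$ is uniform in its layer. So, with probability at least $\mu_{i-1}-\mu_i$, the node $w^-$ is certified and $w$ is not.
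By~\eqref{eq:hit}, and since $|S(w^-)|\cdot|H(w)|\le\Lambda$ in that case,
\[
\mathbb P\big[\pi_{w^-w}(\tau(w^-))=\tau(w)\big]\ge\frac{\mu_{i-1}-\mu_i}{\Lambda}.
\]

Now condition on $\tau$ and on the common coordinates. The possible nodes $w^-$ and $w$ are then indexed by $U$ and $V$ respectively, and the $i$-th coordinates of their labels form a labelling of the label cover instance.
The above event implies that this labelling satisfies the uniformly random edge $w^-_iw_i$. By Theorem~\ref{thm:LC}(ii), its probability is at most $2^{-r}$.
\end{proof}

We can now prove the two theorems.

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
The running time and~(i) are given by Lemmas~\ref{lem:size} and~\ref{lem:complete}.
If~(ii) fails, then there is a colouring $\phi$ as in this subsection. By~\eqref{eq:ends}, Lemma~\ref{lem:count}, and~\eqref{eq:r}, we get
\[
1=\mu_0-\mu_k\le k2^{-r}\Lambda<1,
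\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that such an algorithm exists. Given a $3$-CNF formula $F$ of large size $N$, apply Theorem~\ref{thm:reduction} with $k\coloneqq\lceil\log N\rceil$. This takes time $2^{O(k^7\log k)}$, which is quasi-polynomial in $N$.
Adding isolated vertices if needed, we may assume that the order $n$ of $D$ is at least $N$. We have
\begin{equation}\label{eq:order}
\log n=O(k^7\log k),
\end{equation}
and so $(\log n)^{1/8}\le k$ for $N$ large enough.
Run the algorithm on $D$, stopping it if it exceeds its time bound, and check whether the output is a dicolouring with at most $k$ colours. By Theorem~\ref{thm:reduction}, this is the case if and only if $F$ is satisfiable. Hence $3$-SAT belongs to $\QP$, and $\NP\subseteq\QP$.
\end{proof}

\section{Oriented graphs of large girth}\label{sec:girth}

To prove Theorem~\ref{thm:girth}, we replace each vertex with a large set and each arc with an expander, in such a way that no short cycle appears. Kun~\cite{Kun13} gave a deterministic construction of this kind for general relational structures. Since our parameters grow with the input, we give a direct construction with explicit bounds.

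\subsection{Ramanujan graphs}

Let $G$ be a finite group, and let $R\subseteq G$ be closed under taking inverses. The \emph{Cayley graph} $\Cay(G,R)$ has vertex set $G$, and joins $x$ to $xy$ for all $x\in G$ and $y\in R$.
The \emph{non-trivial eigenvalues} of a regular graph are those of its adjacency matrix on the space of vectors with zero sum.

\begin{thm}[Lubotzky, Phillips, and Sarnak~\cite{LPS88}]\label{thm:LPS}
Let $p<q$ be primes congruent to $1$ modulo $4$, such that $p$ is a square modulo $q$, and let $G\coloneqq\mathrm{PSL}_2(q)$.
One can construct in time $q^{O(1)}$ a set $R$ of $p+1$ non-identity elements of $G$, closed under taking inverses, such that $\Cay(G,R)$ has girth at least $2\log_pq$ and all its non-trivial eigenvalues have absolute value at most $2\sqrt p$.
\end{thm}

We need two more classical facts. By Linnik's Theorem~\cite{Lin44}, for every integer $t\ge2$, the least prime congruent to $1$ modulo $t$ is at most $t^{O(1)}$.
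By the Expander Mixing Lemma (see~\cite{HLW06}), if the non-trivial eigenvalues of a $\Delta$-regular graph of order $\nu$ have absolute value at most $\theta$, then any two sets of more than $\theta\nu/\Delta$ vertices, disjoint or not, are joined by an edge.

\subsection{The blow-up}

\begin{lemma}\label{lem:blowup}
Given an oriented graph $D$ of order $n\ge2$ and integers $k,g\ge2$, one can construct in time $2^{O(g\log n\log k)}$ an oriented graph $D'$ of order at least $n$ and girth more than $g$ such that
\[
\min\{\dich(D),k+1\}\le\dich(D')\le\dich(D).
\]
\end{lemma}

\begin{proof}
Let $\ell\coloneqq\lceil\log n\rceil$. Let $p$ be the least prime congruent to $1$ modulo $100k^2$, and let $q$ be the least prime congruent to $1$ modulo $4p^{g(2\ell+1)}$.
Then $p=k^{O(1)}$ and $q=2^{O(g\log n\log k)}$. By quadratic reciprocity, $p$ is a square modulo $q$. Let $G$ and $R$ be given by Theorem~\ref{thm:LPS}.

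A sequence of elements of $R$ is \emph{reduced} if no term is followed by its inverse. There are at least $p^{\ell}\ge n^2$ reduced sequences of length $\ell$, so we can assign distinct ones $\alpha_e$ to the arcs $e$ of $D$. We also write $\alpha_e$ for the product of this sequence in $G$.
Let $t_e$ be the last term of $\alpha_e$, and let $R_e\coloneqq R\setminus\{t_e,t_e^{-1}\}$.
The oriented graph $D'$ has vertex set $V(D)\times G$, and its arcs are
\[
(u,x)\to(v,\,x\alpha_ey\alpha_e^{-1})\qquad\text{for all arcs $e=uv$ of $D$, all $x\in G$, and all $y\in R_e$.}
\]
It can be constructed in the stated time. The projection onto $V(D)$ maps directed cycles to closed directed walks, so $\dich(D')\le\dich(D)$.

\medskip

We first bound the girth. Consider a cycle of length $L$ in the underlying graph of $D'$, and let $e_j$ be the arc of $D$ that gives rise to its $j$-th edge.
Following this edge multiplies the second coordinate by $\alpha_{e_j}y_j\alpha_{e_j}^{-1}$ for some $y_j\in R_{e_j}$. Hence
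\begin{equation}\label{eq:cycle}
\big(\alpha_{e_1}y_1\alpha_{e_1}^{-1}\big)\cdots\big(\alpha_{e_L}y_L\alpha_{e_L}^{-1}\big)=1.
\end{equation}
View the left-hand side as a sequence of $L(2\ell+1)$ elements of $R$. In each factor $\alpha_{e_j}^{-1}\alpha_{e_{j+1}}$, with $j<L$, cancel the longest common prefix of $\alpha_{e_j}$ and $\alpha_{e_{j+1}}$.
If $e_j=e_{j+1}$, then this factor disappears, and $y_{j+1}\ne y_j^{-1}$ because a cycle does not use the same edge twice in a row.
Otherwise, the factor becomes a reduced sequence that starts with $t_{e_j}^{-1}$ and ends with $t_{e_{j+1}}$.
Since $y_j\notin\{t_{e_j},t_{e_j}^{-1}\}$ for all $j$, the whole sequence is now reduced, and it is not empty.
By~\eqref{eq:cycle}, it describes a closed non-backtracking walk in $\Cay(G,R)$, and such a walk contains a cycle. Therefore
\[
L(2\ell+1)\ge2\log_pq>g(2\ell+1),
\]
and so $L>g$.

\medskip

Next, let $e=uv$ be an arc of $D$, and let $A,B\subseteq G$ have size at least $|G|/(2k)$. We claim that $D'$ has an arc from $\{u\}\times A$ to $\{v\}\times B$.
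The adjacency matrices of $\Cay(G,R)$ and $\Cay(G,R_e)$ differ by a sum of at most two permutation matrices. So the non-trivial eigenvalues of $\Cay(G,R_e)$ have absolute value at most $2\sqrt p+2$, while its degree is at least $p-1$. Since
\[
\frac{2\sqrt p+2}{p-1}=\frac{2}{\sqrt p-1}<\frac1{2k},
\]
this graph has an edge between $A\alpha_e$ and $B\alpha_e$. In other words, $x\alpha_ey\alpha_e^{-1}\in B$ for some $x\in A$ and $y\in R_e$, as claimed.

Finally, assume that $\dich(D')\le k$. By Lemma~\ref{lem:backedge}, there is a total order $\prec$ on $V(D')$ whose backedge graph has a proper colouring with $\dich(D')$ colours.
For every $u\in V(D)$, choose a colour $c(u)$ such that the set $P_u$ of vertices of $\{u\}\times G$ with this colour has size at least $|G|/k$.
Let $\hat u$ be a median of $P_u$, that is, an element of $P_u$ such that both
\[
P_u^-\coloneqq\{X\in P_u: X\preceq\hat u\}\qquad\text{and}\qquad P_u^+\coloneqq\{X\in P_u: X\succeq\hat u\}
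\]
have size at least $|P_u|/2$.
Let $u\to v$ be an arc of $D$ with $c(u)=c(v)$. By the claim, there is an arc $X\to Y$ of $D'$ with $X\in P_u^+$ and $Y\in P_v^-$. Its ends have the same colour, so it is not a backedge, and hence $\hat u\preceq X\prec Y\preceq\hat v$.
Thus the medians strictly increase along the monochromatic arcs of $D$. So $c$ is a dicolouring of $D$, and $\dich(D)\le\dich(D')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
Let $F$, $k$, and $D$ be as in the proof of Theorem~\ref{thm:main}, and apply Lemma~\ref{lem:blowup} with $g\coloneqq k$.
By~\eqref{eq:order}, this takes time $2^{O(k^8\log^2k)}$. For $N$ large enough, the order $n'$ of $D'$ therefore satisfies $(\log n')^{1/9}\le k$, and in particular $D'$ has girth at least $(\log n')^{1/9}$.
If $F$ is satisfiable, then $\dich(D')\le2$. Otherwise, $\dich(D')>k$.
As before, an algorithm as in the statement would decide the satisfiability of $F$ in quasi-polynomial time.
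\end{proof}

\end{document}
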